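\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Concluding Remarks}

\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Pestov's enlargability theorem without local Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1994 Pestov proved that a Banach-Lie algebra with finite-dimensional
center comes from a Lie group once it injects continuously into the Lie
algebra of a regular Lie group. We derive this result from one ordinary
differential equation and Rolle's theorem. The proof needs neither the
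Campbell-Hausdorff series nor any theorem on integrating Lie algebras or
their morphisms.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lie and Palais \cite{Pa}, a finite-dimensional Lie algebra
of vector fields on a closed manifold is generated by a Lie group action.
Pestov \cite{Pe} placed this fact in a wider setting. A Banach-Lie algebra is
said to be \emph{enlargable} if it is the Lie algebra of a Banach-Lie group;
not every one is \cite{vEK}. Pestov showed that a Banach-Lie algebra $\g$ with
finite-dimensional center is enlargable whenever there is a continuous
monomorphism $\g\to\Lie(H)$ with $H$ a regular Lie group.

His argument passes through a free Banach-Lie algebra, which is enlargable by
a theorem of van Est and Korthagen \cite{vEK}. It then applies Milnor's
theorem on integration of morphisms \cite{M}, and ends with a criterion for
enlarging the Campbell-Hausdorff group germ of $\g$ (cf.\ \cite{S}).

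The most direct earlier route known to us is the Integral Subgroup Theorem of
Gl\"ockner and Neeb (\cite[Section IV.4]{N}, \cite{GN}), which contains
Pestov's result and asks of $H$ only a smooth exponential map. That theorem
starts from a local Lie group attached to $\g$. Along this route one must
therefore construct the local group, by the Campbell-Hausdorff theorem or an
equivalent, and integrate the monomorphism to a morphism of local groups,
before turning to local injectivity and to the global group. For complemented
Banach subalgebras there is also an approach through a Frobenius theorem
\cite{E}.

We show that both of these preliminary theorems can be left out. All that is
needed from the local theory is that, for small $x,y\in\g$, the product
$\exp x\exp y$ in $H$ is the exponential of \emph{some} element of $\g$
depending smoothly on $x$ and $y$. A differential equation in $\g$ supplies
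such an element. No identity has to be checked for it, because the group
axioms and the bracket are inherited from $H$. What remains is local
injectivity, which follows from Rolle's theorem, and an atlas, whose transition
maps can be written down.

The simplification lies in this arrangement; the tools are classical. The
formula for the derivative of the exponential map and the differential
equation go back to F.~Schur and Poincar\'e (see \cite[Chapter 1]{DK}, and
\cite{R} for their use in building charts on matrix groups). The reduction of
injectivity to the center by the adjoint representation is taken from
\cite{Pe}. Charts on a subgroup are obtained by translation in the usual way,
as in \cite[III, \S1.9]{B} and \cite{N}.

\section{Preliminaries}

Lie groups are real, Hausdorff and modelled on locally convex spaces. A map is
smooth if all its iterated directional derivatives exist and are jointly
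continuous in the point and the directions; between Banach spaces this is the
usual notion. For a smooth path $p$ in a Lie group $H$, put
$\delta p=p^{-1}\cdot p'$, a path in $\Lie(H)$.

The group $H$ is \emph{regular} if each smooth path $v\colon[0,1]\to\Lie(H)$
equals $\delta p$ for a path $p$ starting at $e$, and $p(1)$ depends smoothly
on $v$. Taking $v$ constant, one obtains a smooth map
$\exp\colon\Lie(H)\to H$ such that $t\mapsto\exp tv$ is the one-parameter
subgroup with initial velocity $v$. We make no other use of regularity.

We use the following rules of calculus \cite{M}. The adjoint action is smooth,
the tangent map of a Lie group morphism preserves brackets, and
\begin{gather}
\delta(pq)=\Ad(q^{-1})\,\delta p+\delta q, \label{product}\\
a(\exp v)a^{-1}=\exp(\Ad(a)v),\qquad
\frac{d}{dt}\Ad(\exp tv)w=\Ad(\exp tv)[v,w]. \label{adjoint}
\end{gather}
If $\delta p=\delta q$, then $\delta(pq^{-1})=0$ by \eqref{product}, so
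$pq^{-1}$ is constant. Thus a path $p$ is determined by $p(0)$ and $\delta p$.

We also need the smooth dependence of solutions of differential equations on
initial values and parameters.

\begin{theorem}[{\cite[Chapter IV]{L}}]\label{ode}
Let $\Omega$ be open in a Banach space $E$, and let
$X\colon\Omega\times E\to E$ be smooth. The pairs $(x,y)$ for which the problem
$z'=X(z,y)$, $z(0)=x$ has a solution $z\colon[0,1]\to\Omega$ form an open set,
on which $z(1)$ is a smooth function of $(x,y)$. \qed
\end{theorem}

\section{Products of exponentials}

From now on $H$ is a regular Lie group, $\g$ is a Banach-Lie algebra, and
$h\colon\g\to\Lie(H)$ is a continuous monomorphism. We regard $\g$ as a
subalgebra of $\Lie(H)$, but topological notions in $\g$ always refer to its
own norm. Balls in $\g$ are open and centered at $0$. Put
\[
f=\exp\circ h\colon\g\to H,\qquad
\kappa(x)=\int_0^1e^{-t\ad x}\,dt\quad(x\in\g).
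\]
The map $f$ is smooth, with $df(0)=h$. The map $\kappa$ is a smooth map from
$\g$ to the bounded operators on $\g$, with $\kappa(0)=1$.

\begin{lemma}\label{formulas}
For all $x,y\in\g$,
\[
\text{\rm(a)}\quad \Ad(f(x))y=e^{\ad x}y,\qquad\qquad
\text{\rm(b)}\quad f(x)^{-1}\cdot df(x)y=\kappa(x)y.
\]
\end{lemma}

\begin{proof}
(a) By \eqref{adjoint}, the path $t\mapsto\Ad(f(-tx))e^{t\ad x}y$ in $\Lie(H)$
has derivative zero. Compare its values at $0$ and $1$.

(b) Let $p_t(s)=f(t(x+sy))$ and
\[
w(t)=\delta p_t(0)=t\,f(tx)^{-1}\cdot df(tx)y.
\]
Then $w(0)=0$ and $w'(0)=y$. Since $p_{r+t}=p_rp_t$, rule \eqref{product} gives
\[
w(r+t)=\Ad(f(-tx))w(r)+w(t).
\]
Differentiating at $r=0$ and using (a), we get $w'(t)=e^{-t\ad x}y$. Hence
$w(1)=\kappa(x)y$.
\end{proof}

\begin{lemma}\label{mult}
There are a ball $V\subset\g$ and a smooth map $m\colon V\times V\to\g$ such
that $m(0,0)=0$ and
\[
f(x)f(y)=f(m(x,y))\qquad(x,y\in V).
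\]
\end{lemma}

\begin{proof}
On the open neighbourhood of $0$ where $\kappa$ is invertible, consider
\[
z'=\kappa(z)^{-1}y,\qquad z(0)=x.
\]
For $x=y=0$ the solution is $z\equiv0$. By Theorem \ref{ode}, a solution
exists on $[0,1]$ for all $x,y$ in some ball $V$, and $m(x,y)=z(1)$ is smooth.
Lemma \ref{formulas}(b) gives $\delta(f\circ z)=\kappa(z)z'=y$. The path
$t\mapsto f(x)f(ty)$ has the same logarithmic derivative and the same initial
point, so it equals $f\circ z$. Put $t=1$.
\end{proof}

\section{Enlargability and effective actions}

\begin{lemma}\label{inj}
If the center of $\g$ is finite-dimensional, then $f$ is injective on some
ball.
\end{lemma}

\begin{proof}
Otherwise there are $x_n\ne y_n$, both tending to $0$, with $f(x_n)=f(y_n)$.
By Lemma \ref{formulas}(a), $e^{\ad x_n}=e^{\ad y_n}$. For large $n$ the
logarithmic series then yields $\ad x_n=\ad y_n$, so the unit vectors
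$u_n=(x_n-y_n)/\|x_n-y_n\|$ are central. Passing to a subsequence, we may
assume that they converge to a unit vector $u$.

Since $df(0)u=h(u)\neq0$, the Hahn-Banach theorem, applied in a chart of $H$,
provides a smooth real function $\ell$ near $e$ such that $F=\ell\circ f$
satisfies $dF(0)u\ne0$. For large $n$, the function $F$ is defined on the
segment $[x_n,y_n]$ and has equal values at its ends. By Rolle's theorem,
$dF(\xi_n)u_n=0$ at some point $\xi_n$ of this segment. In the limit
$dF(0)u=0$, a contradiction.
\end{proof}

\begin{maintheorem}[Pestov]\label{main}
Suppose that $h\colon\g\to\Lie(H)$ is a continuous monomorphism, where $H$ is a
regular Lie group and $\g$ is a Banach-Lie algebra whose center has finite
dimension. Then $\g$ is the Lie algebra of a Banach-Lie group.
\end{maintheorem}

\begin{proof}
By Lemmas \ref{mult} and \ref{inj} we can shrink $V$ so that $f$ is injective
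on $V\cup m(V\times V)$. Choose a ball $W\subset V$ with
$m(W\times W)\subset V$. Let $G$ be the subgroup of $H$ generated by $f(\g)$.
It is covered by the images of the injective maps
\[
\varphi_a\colon W\to G,\qquad \varphi_a(x)=af(x)\qquad(a\in G).
\]

\emph{These maps form an atlas.} Suppose that $\varphi_a(x_0)=\varphi_b(y_0)$.
Then $b^{-1}a=f(c)$, where $c=m(y_0,-x_0)\in V$. Hence, for $x,y\in W$,
\[
\varphi_a(x)=\varphi_b(y)\iff f(c)f(x)=f(y)\iff m(c,x)=y.
\]
So $\varphi_b^{-1}\circ\varphi_a$ is the smooth map $m(c,\cdot)$ on the open
set $\{x\in W: m(c,x)\in W\}$. This makes $G$ a manifold modelled on $\g$. The
inclusion $\iota\colon G\to H$ is smooth because $f$ is; in particular, $G$ is
Hausdorff.

\emph{The group operations are smooth.} Every $b\in G$ is a finite product of
elements of $f(\g)$, so by Lemma \ref{formulas}(a) the map $\Ad(b)$ restricts
to a bounded operator on $\g$. For $a,b\in G$ and $x,y$ near $0$, rule
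\eqref{adjoint} gives
\[
\varphi_a(x)\,\varphi_b(y)^{-1}=a\,f(m(x,-y))\,b^{-1}
=\varphi_{ab^{-1}}\bigl(\Ad(b)\,m(x,-y)\bigr).
\]
Thus $(a,b)\mapsto ab^{-1}$ is smooth, and $G$ is a Banach-Lie group.

\emph{Its Lie algebra is $\g$.} The chart $\varphi_e$ identifies $\Lie(G)$
with $\g$ as a Banach space, and the tangent map of $\iota$ with $df(0)=h$. So
$h$ preserves the bracket of $\Lie(G)$ as well as the given bracket of $\g$.
As $h$ is injective, the two brackets coincide.
\end{proof}

\begin{corollary}\label{cor}
Under the same hypotheses, $h$ is the tangent map of an injective morphism
from a Banach-Lie group to $H$.
\end{corollary}

\begin{proof}
Take the morphism $\iota$ constructed above.
\end{proof}

The application to vector fields now follows as in \cite{Pe}.

\begin{theorem}[Lie-Palais]
An effective infinitesimal action of a finite-dimensional Lie algebra $\g$ on a
closed manifold $M$ integrates to an effective smooth action of a Lie group
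with Lie algebra $\g$.
\end{theorem}

\begin{proof}
The group $\Diff(M)$ is a regular Lie group acting smoothly on $M$, and its Lie
algebra consists of the smooth vector fields \cite{M}. The infinitesimal action
is a monomorphism $\g\to\Lie(\Diff(M))$, continuous since $\dim\g<\infty$.
Apply Corollary \ref{cor}.
\end{proof}

\begin{remarks}
\textbf{1.} The dimension of the center was used once, to extract a convergent
subsequence in Lemma \ref{inj}. The argument therefore applies, whatever the
center, to any $H$ with a smooth exponential map for which $\exp\circ h$ is
injective near $0$. This generality is already covered by \cite{N,GN}. We do
not settle the question, raised in \cite{Pe}, of whether the hypothesis on the
center can simply be dropped.

\smallskip\noindent
\textbf{2.} The map $m$ can be defined in every Banach-Lie algebra. The
substantial part of the local Lie theory is to prove, with no group at hand,
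that $m$ is associative and reproduces the bracket. In Pestov's theorem a group
is part of the data, which is why that work could be omitted.
\end{remarks}

\end{document}
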